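\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,lmargin=3cm,rmargin=3cm,tmargin=2.5cm,bmargin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Umbilical points and curvature types on typical convex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that on a typical convex surface in $\R^d$ the umbilical points of infinite curvature form a set of Hausdorff dimension exactly $d-2$. More generally, we determine which lower and upper curvatures the normal sections through a point of such a surface can have, and we find the Hausdorff dimension of the set of points of each type. In particular, every point at which the curvature exists in all tangent directions is umbilical.
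\end{abstract}

A typical convex surface is smooth (V.~Klee \cite{K}), but its curvature is very irregular. T.~Zamfirescu \cite{Z0} proved that a directional curvature, where it exists, is $0$ or $\infty$, and that almost every point is an umbilical point of curvature $0$. Answering a question of his, K.~Adiprasito \cite{A} showed that there is also at least one umbilical point of infinite curvature. R.~Schneider \cite{S} then proved that these points form a dense uncountable set whose spherical image has full measure. We determine how large this set is on the surface itself. Throughout, $d\ge2$.

\begin{theorem}\label{main}
On a typical convex surface in $\R^d$, the umbilical points of infinite curvature form a set of Hausdorff dimension $d-2$. In every nonempty open subset of the surface, its $(d-2)$-dimensional Hausdorff measure is not $\sigma$-finite.
\end{theorem}

For $d\ge3$ this requires points of a new kind: those constructed in \cite{A} form a set of dimension $0$, as we shall see in Proposition \ref{upper}.

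Theorem \ref{main} is one case of a classification. For a unit tangent vector $\tau$ at $x$, let $a(\tau)$ and $b(\tau)$ be the lower and upper curvature at $x$ of the normal section determined by $\pm\tau$, where $x$ is approached from both sides. We call the pair of functions $(a,b)$, taken up to isometry of the tangent space, the \emph{type} of $x$. A \emph{curvature type} is the type of some point of some smooth convex surface in $\R^d$.

\begin{theorem}\label{types}
On a typical convex surface in $\R^d$, for all curvature types $(a,b)$ simultaneously, the set of points of type $(a,b)$
\begin{enumerate}
\item has Hausdorff dimension $d-1$ if $a\equiv0$;
\item has Hausdorff dimension $d-2$, and non-$\sigma$-finite measure in that dimension, if $a\not\equiv0$ and $b\equiv\infty$;
\item is empty in all other cases.
\end{enumerate}
The same holds in every nonempty open subset of the surface.
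\end{theorem}

\begin{corollary}\label{umbilic}
On a typical convex surface, every point at which the curvature exists in each tangent direction is an umbilical point of curvature $0$ or $\infty$.
\end{corollary}

Section 1 recalls definitions and earlier results, and Section 2 translates the problem to convex functions. Section 3 contains the upper bounds and excludes the types in case 3. Sections 4 and 5 show how to prescribe the shape of the surface from one scale to the next. Section 6 completes the proofs and shows that case 3 fails for one-sided curvatures.

\section{Preliminaries}

The convex bodies in $\R^d$ (compact convex sets with interior points) form a Baire space $\B$ under the Pompeiu--Hausdorff metric. \emph{Typical} bodies, or their boundary surfaces, have a property if the exceptions form a set of first category. Polytopes are dense in $\B$, and so are the $C^\infty$ bodies of positive curvature. Typical bodies are \emph{smooth}, that is, their boundary is $C^1$ \cite{K}.

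We use the curvature notions of \cite{B,A}. Let $x$ be a point of a smooth convex surface, $\nu$ the inner unit normal and $\tau$ a unit tangent vector. The \emph{lower} and \emph{upper curvature} $\kappa_i^\tau(x)$ and $\kappa_s^\tau(x)$ are the lower and upper limit of
\[
2\ip{z-x}{\nu}/|z-x|^2
\]
as $z\to x$ on the surface within the half-plane $x+\R\nu+\R_{>0}\tau$. If they agree, the curvature $\kappa^\tau(x)$ \emph{exists}. The point is \emph{umbilical} if $\kappa^\tau(x)$ exists for all $\tau$ and is independent of $\tau$. The type of $x$ is given by
\[
a(\tau)=\min\{\kappa_i^\tau(x),\kappa_i^{-\tau}(x)\},\qquad
b(\tau)=\max\{\kappa_s^\tau(x),\kappa_s^{-\tau}(x)\}.
\]
The closest earlier results are the following. Our proofs do not use them.

\begin{theorem}[Zamfirescu \cite{Z0}]\label{zam}
On a typical convex surface, for every point $x$ and every tangent direction $\tau$, we have $\kappa_i^\tau(x)=0$ or $\kappa_s^\tau(x)=\infty$. Almost all points have type $(0,0)$.
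\end{theorem}

Theorem \ref{zam} allows the alternative to depend on the direction. Case 3 of Theorem \ref{types} says that one alternative serves for all normal sections through the point. At typical points of the surface both hold \cite{Z1}.

\begin{theorem}[Adiprasito \cite{A}, Schneider \cite{S}]
A typical convex surface has umbilical points of infinite curvature. They form a dense uncountable set, and almost every unit vector is the normal at such a point.
\end{theorem}

Much of the planar case of Theorem \ref{types} has a counterpart in A.~Rivi\`ere's work \cite{Ri} on typical monotone functions. He shows that the lower derivatives vanish outside a set of dimension $0$, and that each value of the upper derivatives is taken on a set of dimension $1$. Z.~Buczolich and S.~Seuret \cite{BS} computed the spectrum of H\"older exponents of typical convex functions of several variables. That exponent records only the least regular direction, so it does not detect umbilical points. D.~Feldman \cite{Fe} constructs particular bodies whose small sections near a point have prescribed limit shapes.

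\section{Curvature and charts}

Put $n=d-1$. A \emph{chart} consists of Cartesian coordinates $\R^d=\R^n\times\R$ and a closed ball $D\subset\R^n$, of radius $4r_0$, say. Let $D_k$ be the concentric closed ball of radius $kr_0$. Let $\B_D$ be the open set of bodies whose projection to $\R^n$ contains $D$ in its interior. Over $D$, the lower boundary of $K\in\B_D$ is the graph of a convex function, which depends continuously on $K$ in the uniform norm. Countably many charts suffice to cover every smooth convex surface by such graphs over the interiors of the balls $D_1$. We therefore fix one chart. ``Typical $f$'' means the function of a typical $K\in\B_D$.

The letter $f$ always denotes a convex $C^1$ function on $D$, and convergence of functions is uniform. We often use the following fact \cite[Theorem 24.5]{Ro}: if $f\to g$ and $x\to y\in\operatorname{int}D$, then the distance from $\nabla f(x)$ to the subdifferential of $g$ at $y$ tends to $0$. Inequalities for Hessians are meant in the sense of distributions. For any function $F$ we put, where defined,
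\[
F_x(v)=F(x+v)-F(x)-\ip{\nabla F(x)}{v},\qquad
\Delta F(x,t,v)=\frac{F(x+tv)+F(x-tv)-2F(x)}{t^2}.
\]

Call $g$ \emph{regular} if it is $C^\infty$ on $D$ with positive definite Hessian. A \emph{modification} of $g$ is a convex function on $D$ that equals $g$ near $\partial D$.

\begin{lemma}\label{transfer}
Suppose that every regular $g$ has arbitrarily close modifications $\tilde g$ such that all $f$ sufficiently close to $\tilde g$ have property $P$. Then typical $f$ have property $P$.
\end{lemma}

\begin{proof}
Take a $C^\infty$ body of positive curvature in $\B_D$. Replacing its function $g$ by a close modification $\tilde g$ gives a nearby convex body, and this body has a neighbourhood in which all smooth bodies have $P$. So $P$ holds for all smooth bodies in a dense open subset of $\B_D$.
\end{proof}

Extend $\tau\mapsto\kappa_i^\tau$ and $\tau\mapsto\kappa_s^\tau$ to positively $2$-homogeneous functions $\kappa_i,\kappa_s$ on the tangent space. At the point $(x,f(x))$, take the polar decomposition
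\[
2^{-1/2}(1+|\nabla f(x)|^2)^{1/4}\,\bigl(v,\ip{\nabla f(x)}{v}\bigr)=I_xA_xv.
\]
Here $I_x$ is an isometry of $\R^n$ onto the tangent space, and $A_x$ is positive definite and continuous in $x$. The definition of curvature gives
\begin{equation}\label{curv}
\kappa_i(I_xA_xv)=\liminf_{t\downarrow0}\frac{f_x(tv)}{t^2},\qquad
\kappa_s(I_xA_xv)=\limsup_{t\downarrow0}\frac{f_x(tv)}{t^2}.
\end{equation}

Let $\Q$ be the set of convex, positively $2$-homogeneous functions $\R^n\to[0,\infty)$. Fix a countable set $\Q_0\subset\Q$ of strongly convex functions which is dense for uniform convergence on the unit sphere.

\begin{lemma}\label{sequence}
At a point of a smooth convex surface, identify the tangent space with $\R^n$. There are $q_j\in\Q$ with $\kappa_i=\liminf q_j$ and $\kappa_s=\limsup q_j$ pointwise.
\end{lemma}

\begin{proof}
Write the surface as the graph of $F\ge0$ over a small closed ball about $0$ in the tangent space. Let $\|\cdot\|_h$ be the gauge of $\{F\le h\}$ and put $q^h=2h\|\cdot\|_h^2$. Fix a unit vector $\tau$. If $F(t\tau)=0$ for some $t>0$, then $q^h(\tau)\to0=\kappa^\tau$ as $h\to0$. Otherwise, for small $h$, we have $q^h(\tau)=2F(t\tau)/t^2$, where $F(t\tau)=h$. So $\kappa_i$ and $\kappa_s$ are the lower and upper limit of $q^h$. For $h<h'$, convexity gives $\{F\le h\}\subset\{F\le h'\}\subset(h'/h)\{F\le h\}$, whence $h/h'\le q^{h'}/q^h\le h'/h$. Thus $q_j=q^{1/j}$ will do.
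\end{proof}

We shall join functions by the usual logarithmic cutoff.

\begin{lemma}\label{glue}
For all $\theta,\delta>0$ there is a $C^\infty$ function $\chi:\R^n\to[0,1]$, supported in $B(0,\theta)$ and equal to $1$ near $0$, with
\[
|v||\nabla\chi(v)|+|v|^2|\nabla^2\chi(v)|\le\delta.
\]
Suppose that on $B(0,\theta)$ two functions $E_1,E_2$ satisfy $|E_i|\le c_1|v|^2$, $|\nabla E_i|\le c_1|v|$ and $\nabla^2E_i\ge c_0>0$. If $\delta$ is small in terms of $c_0$ and $c_1$, then for every such $\chi$ the Hessian of $(1-\chi)E_1+\chi E_2$ is at least $c_0/2$.
\end{lemma}

\begin{proof}
Let $\chi_0:\R\to[0,1]$ be $C^\infty$, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. Take $\chi(v)=\chi_0(s\log(|v|/\theta))$ with $s>0$ small. By the product rule, the Hessian in question differs from $(1-\chi)\nabla^2E_1+\chi\nabla^2E_2$ by $O(c_1\delta)$.
\end{proof}

Note that the displayed bound on $\chi$ is invariant under dilations.

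\section{Restrictions on the curvature}

We begin with the upper bounds.

\begin{proposition}\label{upper}
Let $\varphi$ be a continuous increasing gauge with $\varphi(t)=o(t^{d-2})$ as $t\to0$. For typical $K$:
\begin{enumerate}
\item the points with positive lower curvature in some direction form a set of Hausdorff $\varphi$-measure $0$;
\item the boundary points $x$ near which $K$ lies in a ball having $x$ on its boundary form a set of Hausdorff dimension $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $g$ be the function of a polytope and let $m\in\N$. The points of $D_1$ near which $g$ is not affine lie in finitely many hyperplanes. Cover them by finitely many open balls of diameters $d_i<1/m$ with $\sum\varphi(md_i)<1/m$. Each $x\in D_1$ outside these balls has a scale $t<1/m$ with $\Delta g(x,t,v)=0$ for all unit $v$. By compactness, for all $f$ near $g$, each such $x$ has a scale $t<1/m$ with $\Delta f(x,t,v)<1/m$ for all unit $v$.

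Hence a typical $f$ has a cover with this property for every $m$. By \eqref{curv}, a point as in 1 lies in the $m$th cover for all large $m$. As $x\mapsto(x,f(x))$ is Lipschitz, 1 follows.

At a point as in 2 we have $f_x(v)\ge c|v|^2$ for some $c>0$ and all small $v$. Repeat the argument with the gauges $t^{1/k}$, $k\in\N$, covering only the projections of the vertices and replacing ``all unit $v$'' by ``some unit $v$''.
\end{proof}

The tips of the ``hats'' of \cite{A} are points as in 2. The rest of this section proves case 3 of Theorem \ref{types}.

\begin{proposition}\label{dichotomy}
At every point of a typical convex surface, $a\equiv0$ or $b\equiv\infty$.
\end{proposition}

The proof splits a Hessian repeatedly along forms of rank one. This device is familiar from the laminates of convex integration; see \cite{MS}.

Fix $m\in\N$ and a basis $e_1,\dots,e_n$ of $\R^n$, which in this section we treat as the standard basis. Put $T=[\frac12,1]^n$. A continuous function $F$ \emph{excludes} the pair $(x,\tau)\in\R^n\times T$ \emph{at scale} $t$ if
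\[
\Delta F(x,t,\tau)>m\qquad\text{or}\qquad\sum_i\Delta F(x,t,e_i)<1/m.
\]
Exclusion is unaffected by adding affine functions, and it is carried along by the rescaling $F\mapsto h^2F((\cdot-z)/h)$. It is also \emph{stable}: if $F$ excludes each pair of a compact set at some scale less than $\e$, then all functions near $F$ do so on a common neighbourhood of that set.

Let $W=(0,1)^n$ and $W_\e=[\e,1-\e]^n$. Let $H$ be a positive semidefinite quadratic form and $S\subset T$ a compact set. Call $(H,S)$ \emph{removable} if for every $\e\in(0,\frac12)$ there is a continuous $\phi$ with compact support in $W$ such that $H+\nabla^2\phi\ge-\e$ and $\frac12H+\phi$ excludes each pair of $W_\e\times S$ at a scale less than $\e$. These exclusions involve only values taken in $W$.

Let $p$ be the $1$-periodic function with $p(s)=s(1-s)$ on $[0,1]$. Then $s^2+h^2p(s/h)$ is convex and piecewise affine, and its slope jumps by $2h$ at the points of $h\Z$.

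\begin{lemma}\label{local}
Let $G$ be $C^\infty$ with $\nabla^2G\ge0$ on an open set $U$. Let $Z\subset U\times T$ be compact, with fibres $Z_x\subset T$, and suppose that each $(\nabla^2G(x),Z_x)$ is removable. For every $\e\in(0,1)$ there is a continuous $\phi$ with compact support in $U$ such that $|\phi|<\e$, $\nabla^2(G+\phi)\ge-\e$, and $G+\phi$ excludes each pair of $Z$ at a scale less than $\e$.
\end{lemma}

\begin{proof}
Let $X$ be the projection of $Z$ to $U$, and let $\chi\ge0$ be a $C^\infty$ function with compact support in $U$ that equals $1$ near $X$. The function
\[
\Pi_h(x)=\sum_i\bigl(x_i^2+h^2p(x_i/h)\bigr)
\]
is convex, and affine on each cube of the grid $h\Z^n$. It and its gradient are locally bounded, uniformly for $h\le1$. So we can fix $\gamma>0$ with $|\gamma\chi\Pi_h|<\e/2$ and $\nabla^2(\gamma\chi\Pi_h)\ge-\e/3$ for all $h\le1$. Then fix $\beta\in(0,\e/3)$ with $\gamma/(8\beta)>m+n$.

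For $y\in X$, let $\phi_y$ witness the removability of $(\nabla^2G(y),Z_y)$ with parameter $\beta$. The fibres $Z_x$ are upper semicontinuous in $x$. By stability and Taylor's formula, $y$ therefore has an open neighbourhood $U_y\subset U$ with two properties. First, $|\nabla^2G-\nabla^2G(y)|<\e/3$ on $U_y$. Second, for every cube $z+h\overline W\subset U_y$, the function $G+h^2\phi_y((\cdot-z)/h)$ excludes each $(x,\tau)\in Z$ with $x\in z+hW_\beta$ at a scale less than $\beta h$.

Cover $X$ by finitely many $U_y$. For small $h$, every closed grid cube $z+h\overline W$ meeting $X$ lies in one of them and in $\{\chi=1\}$. Let $\psi$ be the sum of the corresponding functions $h^2\phi_y((\cdot-z)/h)$, one for each such cube, and put $\phi=\psi+\gamma\chi\Pi_h$. Then $\nabla^2(G+\psi)\ge-2\e/3$, so both bounds on $\phi$ hold for small $h$.

Let $(x,\tau)\in Z$. If $x$ lies in one of the sets $z+hW_\beta$, the pair is excluded, because $\Pi_h$ is affine on that cube. Otherwise some coordinate $x_i$ is within $\beta h$ of $h\Z$. For $t=4\beta h$ we have $t\tau_i\ge2\beta h$, so
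\[
\Delta\Pi_h(x,t,\tau)\ge 2h\cdot\beta h/t^2=1/(8\beta).
\]
Hence $\Delta(G+\phi)(x,t,\tau)\ge\gamma/(8\beta)-n>m$ for small $h$.
\end{proof}

\begin{lemma}\label{removable}
Suppose there are a linear form $\ell$ and a number $R\ge0$ with $\ell\ge1$ on $S$ and $\ell^2\le RH$ on $\R^n$. Then $(H,S)$ is removable.
\end{lemma}

\begin{proof}
Any pair with $H=0$, or with $H>m$ on $S$, is removable with $\phi=0$. This covers $R<1/m$. We use induction on the rank $k$ of $H$ and, for fixed $k$, on $\lfloor16mR\rfloor$. We may assume that $k\ge1$ and that $R=\max\{\ell(w)^2:H(w)=1\}\ge1/m$.

Choose $w$ with $H(w)=1$. If $k\ge2$, choose it so that $\ell(w)^2=1/(8m)$. If $k=1$, then $\ell(w)^2=R$. Put
\[
u=H(w,\cdot),\qquad H_0=H-u^2,\qquad\ell_0=\ell-\ell(w)u.
\]
The form $H_0$ is positive semidefinite of rank $k-1$. Pythagoras' theorem in $\R^n/\ker H$ gives
\[
\ell_0^2\le(R-\ell(w)^2)H_0\le\bigl(R-\tfrac1{8m}\bigr)H_0.
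\]
For a small $\lambda>0$, let
\[
S_0=\{\tau\in S:H(\tau)\le2m\},\qquad S_1=\{\tau\in S_0:|u(\tau)|\le\lambda\}.
\]
The pair $(H_0,S_0)$ is removable. Indeed, if $k=1$ then $H_0=0$. If $k\ge2$, then $|u|\le\sqrt{2m}$ and hence $2\ell_0\ge1$ on $S_0$, so the induction on $k$ applies.

The pair $(H_0+su^2,S_1)$ is removable for every $s\ge0$. Indeed, $\ell_1=\ell_0/(1-\lambda|\ell(w)|)$ is at least $1$ on $S_1$, and $\ell_1^2\le(R-\frac1{16m})H_0$ if $\lambda$ is small. So one of the two induction hypotheses applies.

Now fix $\e$. Let $\chi$ be a $C^\infty$ function with values in $[0,1]$ and compact support in $W$, equal to $1$ near $W_{\e/2}$. Put
\[
\psi=\tfrac12h^2\chi\cdot p(u/h),\qquad F=\tfrac12H+\psi.
\]
Then $\nabla^2F\ge H-\chi u^2-O(h)\ge-O(h)$. Fix $h$ so small that $\nabla^2F\ge-\e$ and that $F$ excludes, at scale $\e/2$, all pairs in $W_\e\times S$ with $H(\tau)\ge2m$.

Near $W_{\e/2}$ we have $F=\frac12H_0+\frac12(u^2+h^2p(u/h))$. If $x\in W_\e$, $u(x)\in h\Z$ and $|u(\tau)|\ge\lambda$, then $\Delta F(x,t,\tau)\to\infty$ as $t\to0$. By stability there is $\sigma>0$ such that $F$ excludes, at scales less than $\e$, all pairs in $W_\e\times S$ with $\dist(u(x),h\Z)\le\sigma$ and $|u(\tau)|\ge\lambda$.

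Let $G$ arise from $F$ by mollifying $\psi$ at a sufficiently small scale. Both families of exclusions persist, and $\nabla^2G\ge-\e$. On $U=\operatorname{int}W_{\e/2}$ we have $\nabla^2G(x)=H_0+s(x)u^2$, where $s\ge0$, and $s(x)=0$ if $\dist(u(x),h\Z)\ge\sigma$. The remaining pairs of $W_\e\times S$ lie in the compact set
\[
Z=(W_\e\times S_1)\cup\bigl(\{x\in W_\e:\dist(u(x),h\Z)\ge\sigma\}\times S_0\bigr).
\]
We have shown that $Z$ satisfies the hypothesis of Lemma \ref{local}. Apply that lemma with a parameter below $\e$ and so small that the earlier exclusions persist. The resulting function shows that $(H,S)$ is removable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dichotomy}]
Lemma \ref{removable} with $\ell(\tau)=2\tau_1$ shows that $(H,T)$ is removable for every positive definite $H$. By Lemma \ref{local}, a regular $g$ has arbitrarily close modifications that exclude all of $D_1\times T$ at scales less than $1/m$. By stability and Lemma \ref{transfer}, a typical $f$ does the same, for every $m$ and every rational basis.

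Let $x\in D_1$ be a point with $b\not\equiv\infty$. By \eqref{curv}, $\Delta f(x,t,\tau)$ stays bounded as $t\to0$ for some $\tau\ne0$. Choose a rational basis for which $\tau\in T$. For large $m$ only the second kind of exclusion is possible, so there are $t_m\to0$ with $f_x(\pm t_me_i)<t_m^2/m$ for all $i$. By convexity, $f_x(t_mv)<t_m^2/m$ for all $v$ in the convex hull of the $\pm e_i$. Thus all lower curvatures at $x$ vanish.
\end{proof}

\section{Three lemmata on perturbations}

The first two lemmata say that a flat piece and a crease keep their shape at all small scales, at many points, when they are perturbed. Both rest on the following consequence of the rising sun lemma.

\begin{itemize}
\item[(M)] Let $\zeta$ be continuous and nondecreasing on a compact interval $J$, and let $\lambda>0$. The set of $s\in J$ such that $|\zeta(s')-\zeta(s)|>\lambda|s'-s|$ for some $s'\in J$ has measure at most $2\operatorname{osc}_J(\zeta)/\lambda$.
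\end{itemize}

In both lemmata, $\tilde g$ is a continuous convex function on $D$, and $B(z,2\alpha)\subset\operatorname{int}D$.

\begin{lemma}\label{flat}
Let $\tilde g$ be affine on $B(z,2\alpha)$, and let $\lambda>0$. As $f\to\tilde g$, all $x\in B(z,\alpha)$ outside a set of measure tending to $0$ satisfy $f_x(v)\le\lambda|v|^2$ for $|v|\le\alpha/(2\sqrt n)$.
\end{lemma}

\begin{proof}
On $B(z,3\alpha/2)$, each $\partial_if$ tends uniformly to a constant and is nondecreasing in $x_i$. By (M) and Fubini's theorem, outside a set of measure tending to $0$ we have $|\partial_if(x+se_i)-\partial_if(x)|\le\lambda|s|/n$ for all $i$ and $|s|\le\alpha/2$. Then $f_x(se_i)\le\lambda s^2/n$. Finally, $v$ is a convex combination of the vectors $\pm\sqrt n\,|v|e_i$.
\end{proof}

\begin{lemma}\label{crease}
Let $\nu,\xi$ be unit vectors with $\ip\nu\xi>0$, and let $\mu,\eta,M>0$. Suppose that
\[
\tilde g(z+y)-\mu|y|^2-\eta|\ip\nu y|
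\]
is affine for $|y|<2\alpha$. Let $\Sigma_z=\{z+y:y\perp\nu,\ |y|\le\alpha\}$. There is $r'>0$ such that the following holds for each $\sigma>0$. As $f\to\tilde g$, for all $y\in\Sigma_z$ outside a set of $(n-1)$-dimensional measure tending to $0$, some $x\in y+[-\sigma,\sigma]\xi$ satisfies
\begin{equation}\label{creaseineq}
f_x(v)\ge M\ip\nu v^2-|v|^2\qquad(|v|\le r').
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $z=0$, that the affine function is $0$, and that $\sigma<\alpha/4$. We use Moreau's proximal map \cite{Mo}: let $P(w)$ minimize $f(x)+\frac12|x-w|^2$ over $x\in D$. This map is monotone and $1$-Lipschitz. For $x\in\operatorname{int}D$, we have $P(w)=x$ if and only if $w=x+\nabla f(x)$. Let $\tilde P$ be the proximal map of $\tilde g$. Strong convexity of the two minimized functions gives $|P-\tilde P|^2\le2\|f-\tilde g\|_\infty$. For $k=1,2$ put
\[
\Omega_k=\{(1+2\mu)y+s\nu:\ y\perp\nu,\ |y|\le(1+k/4)\alpha,\ |s|\le k\eta/4\}.
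\]
On $\Omega_2$ we have $\tilde P((1+2\mu)y+s\nu)=y$. So $\zeta=\ip\nu P$ tends to $0$ uniformly on $\Omega_2$, and it is nondecreasing in direction $\nu$. By (M) and Fubini's theorem, all $w\in\Omega_1$ outside a relatively open set $N$ of measure tending to $0$ satisfy
\[
|\zeta(w+s\nu)-\zeta(w)|\le|s|/(4M)\qquad(|s|\le\eta/4).
\]
For such $w$ and $s$, put $x=P(w)$ and $u=P(w+s\nu)-x$. Then $\nabla f_x(u)=s\nu-u$ and $f_x(u)\ge0$. Therefore
\[
f_x(v)\ge\ip{s\nu-u}{v-u}\ge s\ip\nu v-\frac{s^2}{4M}-\frac{|v|^2}4.
\]
The choice $s=2M\ip\nu v$ gives \eqref{creaseineq} with $r'=\min\{\eta/(8M),\alpha/4\}$.

Now let $y\in\Sigma_0$, and let $x$ run through $y+[-\sigma,\sigma]\xi$. For $f$ close to $\tilde g$, independently of $y$, the component of $x+\nabla f(x)$ orthogonal to $\nu$ has length at most $(1+2\mu)5\alpha/4$. Its $\nu$-component runs from below $-\eta/2$ to above $\eta/2$. So for each $|s|\le\eta/4$ there is $w\in\Omega_1$ with $\ip\nu w=s$ and with $P(w)$ on this segment.

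Let $\pi$ be the projection onto $\nu^\perp$ along $\xi$, and put $\Phi(w)=(\pi P(w),\ip\nu w)$. If no point of the segment satisfies \eqref{creaseineq}, then $\{y\}\times[-\eta/4,\eta/4]\subset\Phi(N)$. The Lipschitz constant of $\Phi$ is bounded independently of $f$, so the measure of $\Phi(N)$ tends to $0$. Fubini's theorem finishes the proof.
\end{proof}

The third lemma inserts a given shape $q$ around the points of a fine lattice.

\begin{lemma}\label{insert}
Let $g$ be regular, $q\in\Q_0$ and $\mu,\gamma>0$. There are $0<\rho_0<\theta<1$ such that, for every $\rho\in(0,\rho_0]$ and every small $h>0$, some strongly convex modification $G$ of $g$ with $|G-g|\le h^2$ has the following properties for all $z\in h\Z^n\cap D_2$ and $x\in B(z,2\rho h)$.
\begin{itemize}
\item[(a)] $G-\mu|\cdot|^2$ is affine on $B(z,2\rho h)$.
\item[(b)] For $|v|\le r_0$, the number $G_x(v)$ is within $\gamma|v|^2$ of a convex combination of $g_x(v)$, $q(v)$ and $\mu|v|^2$.
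\item[(c)] $|G_x(v)-q(v)|\le\gamma|v|^2$ for $|v|=\theta h$.
\end{itemize}
\end{lemma}

\begin{proof}
The functions $g_z$ ($z\in D_2$), $q$ and $\mu|v|^2$ satisfy the hypotheses of Lemma \ref{glue} with common constants $c_0,c_1$. Choose $\theta_0<\frac14$ with $2c_1\theta_0^2\le\min\{1,\gamma/12\}$. Take a cutoff $\chi_1$ from that lemma, supported in $B(0,\theta_0)$, and choose $\theta$ so that $\chi_1=1$ on $B(0,2\theta)$. Take a second cutoff $\chi_2$, supported in $B(0,\theta/2)$, and choose $\theta_1$ so that $\chi_2=1$ on $B(0,2\theta_1)$. For each $z\in h\Z^n\cap D_2$ and $|v|\le h/2$ put
\[
G(z+v)=g(z)+\ip{\nabla g(z)}v+(1-\chi_1)g_z(v)+(\chi_1-\chi_2)q(v)+\chi_2\,\mu|v|^2,
\]
where the cutoffs are evaluated at $v/h$. Put $G=g$ elsewhere. Then $\nabla^2G\ge c_0/2$ and $|G-g|\le\min\{1,\gamma/12\}h^2$, and (a) holds if $\rho\le\theta_1/2$.

For $|v|\le h/2$, the number $G_z(v)$ is a convex combination of $g_z(v)$, $q(v)$ and $\mu|v|^2$. It equals $q(v)$ if $|v|=\theta h$. For $|v|\ge h/2$ we have $|G_z(v)-g_z(v)|\le\gamma|v|^2/3$. Moreover, $|\nabla G_z(v)|\le c_2|v|$ almost everywhere, with $c_2$ independent of $h$ and $z$. For $|v|\le h/2$ this follows from the bounds on the cutoffs, and otherwise from $\nabla G-\nabla g=O(h)$.

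Let $x=z+y$ with $|y|\le2\rho h\le\theta_1h$. If $|v|\le\theta_1h$, then $G_x(v)=\mu|v|^2$. Otherwise the identity $G_x(v)=G_z(y+v)-G_z(y)-\ip{\nabla G_z(y)}v$ gives
\[
|G_x(v)-G_z(v)|\le4c_2|y||v|\le8c_2\rho|v|^2/\theta_1.
\]
This is at most $\gamma|v|^2/3$ if $\rho_0$ is small. Since $|g_x(v)-g_z(v)|=O(h)|v|^2$, (b) and (c) follow.
\end{proof}

\section{From one scale to the next}

We treat cases 1 and 2 of Theorem \ref{types} together, and call them the \emph{flat} and the \emph{sharp} case. In each we look for points on almost every translate $C+\omega$, $\omega\in\Lambda$, of a closed set $C\subset\R^n$. The space $\Lambda$ carries Lebesgue measure (counting measure if it is a point). Below, $x\in D_2$, $j\in\N$ and $0<r\le r_0$.

\medskip
\emph{Flat case.} Put $h_k=2^{-2^k}$, $\Lambda=\R^n$ and
\[
C=\Bigl\{\sum_{k\ge1}h_kw_k:\ w_k\in\{0,\tfrac1k,\dots,\tfrac{k-1}k\}^n\Bigr\}.
\]
For each $k$, this compact set is covered by $(k!)^n$ sets of diameter $O(h_{k+1})$. So its upper box dimension is $0$. Call $x$ a \emph{$(j,r)$-point} of $f$ if
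\[
f_x(v)\le|v|^2/j\qquad(|v|\le r).
\]

\emph{Sharp case.} Let $\xi$ be a unit vector with positive, rationally independent coordinates. Put $C=\R\xi$ and $\Lambda=\xi^\perp$. Let $\nu_j$ be the unit vector in direction $(1,j^{-1},\dots,j^{1-n})$, and let
\[
\Gamma_j=\{v:|\ip{\nu_j}v|\ge j^{-n}|v|\}.
\]
A nonzero polynomial of degree less than $n$ cannot vanish to order $n$ at $0$. Therefore
\begin{equation}\label{eventually}
\text{every $v\in\R^n$ belongs to $\Gamma_j$ for all large $j$.}
\end{equation}
Call $x$ a \emph{$(j,r)$-point} of $f$ if
\[
f_x(v)\ge j|v|^2\qquad(v\in\Gamma_j,\ |v|\le r).
\]

This is the idea behind Theorem \ref{main}. A $(j,r)$-point may be flat in the directions near $\nu_j^\perp$, so such points can be found all along a crease, which has dimension $d-2$. By \eqref{eventually}, no single direction is exceptional infinitely often.

\begin{lemma}\label{step}
In either case, the following holds for typical $f$ and almost all $\omega\in\Lambda$. Let $j\in\N$, $q\in\Q_0$ and $\e>0$, let $r\in(0,r_0]$ be rational, and let $x\in(C+\omega)\cap D_1$. Then there are $x'\in C+\omega$ with $0<|x'-x|<\e$, and $0<r'<t<\e$ with $r'$ rational, such that:
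\begin{itemize}
\item[(i)] $x'$ is a $(j+1,r')$-point;
\item[(ii)] $|f_{x'}(v)-q(v)|<|v|^2/j$ for $|v|=t$;
\item[(iii)] if $x$ is a $(j,r)$-point, then for $r'\le|v|\le r$,
\begin{align*}
f_{x'}(v)&<q(v)+2|v|^2/j&&\text{in the flat case,}\\
f_{x'}(v)&>\min\{q(v),j|v|^2\}-|v|^2/j&&\text{in the sharp case, provided $v\in\Gamma_j$.}
\end{align*}
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to consider rational $\e$, so we may fix $j,q,r,\e$. Let $g$ be regular. By Lemma \ref{transfer}, it is enough to find arbitrarily close modifications $\tilde g$ such that the outer measure of the set of exceptional $\omega$ tends to $0$ as $f\to\tilde g$.

Put $\gamma=1/(10j)$. As $f\to g$, limits of $(j,r)$-points of $f$ are $(j,r)$-points of $g$. Also $|g_y(v)-g_{y'}(v)|=O(|y-y'|)|v|^2$. By compactness there is $\e_1\in(0,\e)$ with the following property.
\begin{itemize}
\item[$(*)$] If $\|f-g\|_\infty<\e_1$, if $x\in D_1$ is a $(j,r)$-point of $f$, and if $|y-x|<\e_1$, then $g_y$ satisfies the inequality defining a $(j,r)$-point up to an error $\gamma|v|^2$.
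\end{itemize}
We take $G$ from Lemma \ref{insert}, with $\mu=\gamma$ in the flat case and $\mu=j$ in the sharp case. The number $\rho$ is fixed first, $h$ is then taken sufficiently small, and $t=\theta h$. The letter $z$ ranges over $h\Z^n\cap D_2$.

\medskip
\emph{Flat case.} Take $h=h_k$ with $k$ large, and put $\alpha=\rho h/2$. Obtain $\tilde g$ from $G$ by replacing $\mu|y-z|^2$ with $\mu\max\{|y-z|^2,4\alpha^2\}$ near each $z$. Then $\tilde g$ is convex, and affine on $B(z,2\alpha)$. For $y\in B(z,\alpha)$ we have
\[
|\tilde g_y(v)-G_y(v)|\le6\gamma|v|^2.
\]
Indeed, the difference is $\mu|v|^2$ for $|v|\le\alpha$, and it never exceeds $4\mu\alpha^2+2\mu\alpha|v|$.

Fix a positive rational $r'\le\alpha/(2\sqrt n)$. For $f$ close to $\tilde g$, we have $|f_y(v)-G_y(v)|\le7\gamma|v|^2$ whenever $y\in B(z,\alpha)$ and $r'\le|v|\le r_0$. By (b), (c) and $(*)$, every $x'\in\bigcup_zB(z,\alpha)$ with $|x'-x|<\e_1$ satisfies (ii) and (iii). By Lemma \ref{flat}, it also satisfies (i), unless it lies in a set $N$ whose measure tends to $0$ as $f\to\tilde g$.

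Let $C_k\subset C$ be the finite set of sums over the indices up to $k$. Write $x=\omega+\sum h_iw_i$. The $k^n$ points
\[
\omega+\sum_{i<k}h_iw_i+hw,\qquad w\in\{0,\tfrac1k,\dots,\tfrac{k-1}k\}^n,
\]
belong to $C_k+\omega$ and lie within $2\sqrt n\,h$ of $x$. Modulo $h\Z^n$ they form a grid of mesh $h/k$. For large $k$, at least two of them lie in $\bigcup_zB(z,\alpha)$. Let $x'$ be one of these that differs from $x$. Thus all exceptional $\omega$ lie in $N-C_k$, whose measure tends to $0$.

\medskip
\emph{Sharp case.} Put $\nu=\nu_{j+1}$ and $\alpha=\rho h$. As $\nu$ is a multiple of an integer vector, we can fix $\rho$, independently of $h$, so that each ball $B(z,2\alpha)$ meets only one of the hyperplanes $z'+\nu^\perp$, $z'\in h\Z^n$. Let $\Sigma_z$ be the discs of Lemma \ref{crease}. By Kronecker's theorem, the flow in direction $\xi$ on $\R^n/\Z^n$ is minimal. So there is $L$, independent of $h$, such that for every $x\in D_1$ the line $x+\R\xi$ meets some $\Sigma_z$ in a point $y$ with $h\le|y-x|\le Lh$. We take $(L+1)h<\e_1$.

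Let $\psi$ be the sum of the distance functions to the finitely many distinct hyperplanes $z+\nu^\perp$. Let $\chi\ge0$ be $C^\infty$, with compact support in $\operatorname{int}D$, and equal to $1$ on $D_3$. Since $G$ is strongly convex, $\tilde g=G+\eta\chi\psi$ is a modification of $g$ for small $\eta>0$. If $y\in\Sigma_z$, if $w$ is a subgradient of $\tilde g$ at $y$, and if $|v|\le r_0$, the convexity of $\psi$ gives
\[
G_y(v)\le\tilde g(y+v)-\tilde g(y)-\ip wv\le G_y(v)+2\eta\operatorname{Lip}(\psi)|v|.
\]
Fix $\eta$ so small that also $2\eta\operatorname{Lip}(\psi)\le\gamma t$. Apply Lemma \ref{crease} to all the discs with $M=(j+2)(j+1)^{2n}$, and choose a common rational $r'<t$. With this $M$, inequality \eqref{creaseineq} implies (i).

Now take $\sigma<h$ small and $f$ close to $\tilde g$. By compactness, all $y\in\bigcup_z\Sigma_z$ and all $x'$ with $|x'-y|\le\sigma$ then satisfy
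\[
f_{x'}(v)\ge G_y(v)-\gamma|v|^2\quad(r'\le|v|\le r_0),\qquad
f_{x'}(v)\le G_y(v)+2\gamma|v|^2\quad(|v|=t).
\]
For the point $y$ found above on $x+\R\xi$, properties (b), (c) and $(*)$ give (ii) and (iii) at every such $x'$, and $0<|x'-x|<\e$. Lemma \ref{crease} supplies such an $x'$ on this line satisfying (i), unless $y$ lies in a subset of the discs of measure tending to $0$. All exceptional $\omega$ lie in the projection of that subset to $\xi^\perp$.
\end{proof}

\section{Concluding the proofs}

\begin{proposition}\label{realize}
In either case, the following holds for typical $f$ and almost all $\omega\in\Lambda$. For every sequence $(q_j)$ in $\Q$ and every open $O\subset D_1$ meeting $C+\omega$, there are uncountably many $x\in O\cap(C+\omega)$ at which, on the unit sphere,
\[
(\kappa_i\circ I_x,\ \kappa_s\circ I_x)=
\begin{cases}
(0,\ \limsup q_j)&\text{in the flat case,}\\
(\liminf q_j,\ \infty)&\text{in the sharp case.}
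\end{cases}
\]
\end{proposition}

\begin{proof}
Let $f$ and $\omega$ be as in Lemma \ref{step}. After the $j$th term of the sequence insert the function $0$ in the flat case, and $j|v|^2$ in the sharp case, and renumber. The desired pair is now $(\liminf q_j,\limsup q_j)$. Given points $y_2,y_3,\dots$, we find a suitable $x$ different from all of them.

For $j\ge2$ we construct $(j,r_j)$-points $x_j\in C+\omega$ with $r_j$ rational, nested closed balls $O_j\subset O$ with centres $x_j$ and radii less than $1/j$, and functions $\tilde q_j\in\Q_0$ with
\begin{equation}\label{approx}
|\tilde q_j(v)-q_j(A_yv)|\le|v|^2/j\qquad(y\in O_j,\ v\in\R^n).
\end{equation}
Once $x_j$ is known, \eqref{approx} can be met by taking $O_j$ small. Lemma \ref{step}(i) with $j=1$ provides $x_2$ and $r_2$.

Given the $j$th data, apply Lemma \ref{step} to $x_j$, $\tilde q_j$ and $r_j$. Take $\e$ less than $r_j$ and than the radius of $O_j$, and less than $|x_j-y_j|$ if this is positive. We obtain $x_{j+1}\ne y_j$ and $r_{j+1}<t_j<\e$. Choose $O_{j+1}\subset O_j\setminus\{y_j\}$ so small that the strict inequalities (ii) and (iii) hold at all of its points. This is possible because $f$ is $C^1$.

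The balls shrink to a point $x\in O\cap(C+\omega)$ which satisfies (ii) and (iii) for every $j$. By (ii) and \eqref{approx},
\[
\liminf_{t\downarrow0}\frac{f_x(tv)}{t^2}\le\liminf_j q_j(A_xv),\qquad
\limsup_{t\downarrow0}\frac{f_x(tv)}{t^2}\ge\limsup_j q_j(A_xv)
\]
for each unit vector $v$. The intervals $[r_{j+1},r_j]$ cover $(0,r_2]$. In the flat case the first inequality is an equality because its right side is $0$, and the second is an equality by (iii). In the sharp case the second is an equality because its right side is $\infty$, and the first is an equality by (iii) and \eqref{eventually}. Now use \eqref{curv}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{types}]
Case 3 is Proposition \ref{dichotomy}. The upper bound is trivial in case 1. In case 2 it follows from Proposition \ref{upper} with the gauges $t^{d-2+1/k}$, $k\in\N$.

For the lower bounds, take a point of type $(a,b)$ on some smooth convex surface, and let $(q_j)$ be given by Lemma \ref{sequence}. Let $O\subset D_1$ be open and nonempty, and let $X$ be the set of $x\in O$ such that $(x,f(x))$ has type $(a,b)$. Projection does not increase Hausdorff measure, so it suffices to estimate $X$.

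If $a\equiv0$, the flat case of Proposition \ref{realize} shows that $X$ meets $C+\omega$ for almost all $\omega\in O$. So $X-C$, a Lipschitz image of $X\times C$, has dimension $n$. The product inequality for Hausdorff and upper box dimension \cite[Chapter 7]{F} gives
\[
n\le\dim_H(X\times C)\le\dim_HX+\overline{\dim}_BC=\dim_HX.
\]

If $b\equiv\infty$, the sharp case shows that $X$ has uncountably many points on almost every line parallel to $\xi$ that meets $O$. A set of finite $(n-1)$-dimensional measure meets almost every such line in a finite set \cite[Theorem 7.7]{Ma}. So $X$ is not a countable union of such sets.

Theorem \ref{main} is the same argument with $q_j=j|v|^2$, which yields the type $(\infty,\infty)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{umbilic}]
For regular $g$ and $m\in\N$ there is $t<1/m$ with $|g_x(tv)-g_x(-tv)|<t^2/m$ for all $x\in D_1$ and all unit $v$. This persists for $f$ near $g$, so a typical $f$ has such a scale for every $m$. Hence $\kappa^\tau=\kappa^{-\tau}$ wherever both exist. If the curvature exists in every direction, we get $a(\tau)=\kappa^\tau=b(\tau)$ for all $\tau$, and Proposition \ref{dichotomy} applies.
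\end{proof}

Finally we show that Proposition \ref{dichotomy} needs both sides of the normal sections. Relations between curvatures in opposite directions were studied by Zamfirescu in \cite{Z2}.

\begin{proposition}\label{onesided}
For $d\ge3$, a typical convex surface has a point with curvature $0$ in one tangent direction and curvature $\infty$ in an open hemisphere of tangent directions.
\end{proposition}

\begin{proof}
Put $w_j=e_1/j-e_2$. Call $x$ a \emph{$(j,r)$-peak} if $\partial_1f_x(v)\le\ip{w_j}v$ for $|v|\le r$. We claim that a typical $f$ has the following property, for all $j$, all rational $r\in(0,r_0]$ and all $\e>0$. Within $\e$ of any $x\in D_1$ there is a $(j+1,r')$-peak $x'$, with $r'<\e$ rational, such that, if $x$ is a $(j,r)$-peak,
\begin{equation}\label{peak}
\partial_1f_{x'}(v)<-v_2+2|v|/j\qquad(r'\le|v|\le r).
\end{equation}

Let $g$ be regular, and let $Y$ be the compact set of its $(j,r)$-peaks in $D_1$. For $f$ near $g$, every $(j,r)$-peak of $f$ in $D_1$ is within $\e/3$ of $Y$. Choose a finite $\e/3$-net $V$ of $D_1$ that contains an $\e/3$-net of $Y$. Let $H$ be positive definite with $H(e_1,\cdot)=\ip{w_{j+1}}\cdot$, and put $E(v)=\frac12H(v)-v_1|v|^2$. Then
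\[
\partial_1E(v)=\ip{w_{j+1}}v-|v|^2-2v_1^2.
\]
Near each $z\in V$ replace $g_z$ by $(1-\chi)g_z+\chi E$, as in Lemma \ref{glue}. This gives a $C^\infty$ modification $\tilde g$. Near $0$, the function $\partial_1\tilde g_z$ differs from $(1-\chi)\partial_1g_z+\chi\partial_1E$ by $O(\delta)|v|$, and everywhere $\nabla\tilde g-\nabla g=O(\theta)$. So for small $\delta$ and $\theta$,
\[
\partial_1\tilde g_z(v)\le-v_2+3|v|/(2j)\qquad(z\in V\cap Y,\ |v|\le r).
\]
For small $r'$ and each $z\in V$, the function $\partial_1\tilde g-\ip{w_{j+1}}\cdot$ attains its maximum over $\overline B(z,2r')$ only at $z$. For $f$ near $\tilde g$, the corresponding maximum for $f$ is attained at a point $x'$ close to $z$. This is a $(j+1,r')$-peak, and it satisfies \eqref{peak} if $z\in Y$. Lemma \ref{transfer} proves the claim.

Nested balls, as in the proof of Proposition \ref{realize}, now give a point $x$ with $\partial_1f_x(v)\le-v_2+o(|v|)$ as $v\to0$. Integrating in direction $e_1$ gives $f_x(te_1)=o(t^2)$ as $t\downarrow0$. For $v_2>0$ and any $L>0$, it also gives
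\[
0\le f_x(tv+Lte_1)\le f_x(tv)-Lv_2t^2+o(t^2).
\]
Hence $f_x(tv)/t^2\to\infty$.
\end{proof}

By Lemma \ref{sequence} and Proposition \ref{realize}, every one-sided pair $(\kappa_i,\kappa_s)$ with $\kappa_i\equiv0$ or $\kappa_s\equiv\infty$ that occurs on some smooth convex surface occurs on a typical one. Proposition \ref{onesided} shows that further one-sided pairs occur. We do not classify these.

\end{document}
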